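\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\renewcommand{\phi}{\varphi}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\LRV}{\mathrm{LRV}}
\newcommand{\sys}{\texttt{system}\xspace}
\newcommand{\Sys}{\texttt{System}\xspace}
\newcommand{\env}{\texttt{environment}\xspace}
\newcommand{\Env}{\texttt{Environment}\xspace}
\newcommand{\nx}{\mathsf{X}}
\newcommand{\pv}{\mathsf{X}^{-1}}
\newcommand{\un}{\mathsf{U}}
\newcommand{\snc}{\mathsf{S}}
\newcommand{\fu}{\mathsf{F}}
\newcommand{\al}{\mathsf{G}}
\newcommand{\past}[2]{#1\approx\Diamond^{-1}#2}
\newcommand{\npast}[3]{#1\approx\langle #3?\rangle^{-1}#2}
\newcommand{\inc}{\mathit{inc}}
\newcommand{\dec}{\mathit{dec}}
\newcommand{\zero}{\mathit{zero}}
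\newcommand{\la}{\mathrm{la}}
\newcommand{\up}{{+}{+}}
\newcommand{\dn}{{-}{-}}
\newcommand{\Loop}{\mathbf{loop}}
\newcommand{\Chal}{\mathbf{challenge}}
\newcommand{\Goto}{\mathbf{goto}\ }
\newcommand{\Chk}{\mathrm{Check}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\twoexp}{\textup{\textsc{2ExpTime}}\xspace}
\newcommand{\threeexp}{\textup{\textsc{3ExpTime}}\xspace}

\title{The Exact Complexity of Games of Repeating Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a game of repeating values, two players build a word over an infinite data domain, and a formula of the Logic of Repeating Values decides who wins. Figueira, Majumdar and Praveen proved that single-sided games with past repetition tests are decidable, in \threeexp for the basic fragment. They asked whether this bound is optimal, and whether games with future repetition tests are decidable with fewer than three data variables.

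We answer both questions. The past games are \threeexp-complete. The upper bound extends to nested formulas with bounded lookahead, to disequality tests, and to an environment that plays new or recently seen data values; allowing him to play one older value gives undecidability. The future games are undecidable with one data variable, one Boolean variable and no local tests. We deduce the decidability and complexity of every standard fragment of the logic, for every number of data variables owned by each player.
\end{abstract}

\section{Introduction}

Traces of systems that handle identifiers, such as names of tasks or sessions, are naturally modelled as \emph{data words}, whose positions carry values from an infinite domain. The Logic of Repeating Values (LRV) \cite{DDG12,DFP16} adds to linear temporal logic the ability to say that a current value occurs again. The other occurrence may be at a fixed distance (a \emph{local test}), or anywhere in the past or in the future (an \emph{obligation}). An obligation may also require a \emph{nested} formula to hold at the other occurrence.

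Figueira, Majumdar and Praveen \cite{FMP20} studied realizability for LRV, as a game in which \sys and \env choose the values of their own variables round by round. These games are undecidable when both players own data variables. The main positive result of \cite{FMP20} concerns \emph{single-sided} games, in which \env owns only Boolean variables. With past obligations they reduce to energy games, which gives a \threeexp algorithm when there is no nesting. With nested past formulas they remain decidable, by a reduction that uses doubly exponentially many counters and for which no complexity bound is stated. With future obligations they are undecidable for three data variables. The optimality of \threeexp, and the case of fewer than three variables, are left open there, as is the search for decidable restrictions other than single-sidedness.

\subsection*{Contributions}
We prove that single-sided games with past obligations are \threeexp-complete. Hardness holds for safety formulas without nesting. It also holds for a single data variable if nested formulas may be conjunctions of Boolean variables.

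We prove the upper bound for a larger class than the one shown decidable in \cite{FMP20}. Nested formulas may contain disequality obligations and every temporal operator except $\fu$ and $\un$. Moreover \env may own data variables, as long as he plays only values that are new or were seen in the last $\ell$ rounds. One exception to this rule is enough for undecidability. The algorithm takes time
\[2^{2^{O(n\cdot 2^{r})}},\]
where $n$ is the input size and $r$ is the number of distinct \emph{targets} $(y,\psi)$ of obligations $\npast{x}{y}{\psi}$. Without nesting, $r$ is at most the number of data variables. We show unconditionally that $2^r$ cannot be replaced by $2^{(1-\varepsilon)r}$.

For future obligations we show undecidability for formulas with only two atoms: a Boolean variable $b$ of \env, and the test $x\approx\Diamond x$ on a data variable of \sys. We also lower from four to one the number of data variables needed for undecidability with nested $\fu$. The outcome for single-sided games is the following table, from which we derive a full classification (Theorem~\ref{thm:main}).

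\begin{center}
\begin{tabular}{lll}
\toprule
Obligations & $k\ge1$ data variables, $k$ fixed & Unboundedly many\\
\midrule
past, no nesting & \twoexp-complete & \threeexp-complete\\
past, nesting without $\fu,\un$ & \threeexp-complete & \threeexp-complete\\
past, nesting with $\fu$ or $\un$ & undecidable & undecidable\\
future & undecidable & undecidable\\
\bottomrule
\end{tabular}
\end{center}

\subsection*{Related works}
Our upper bound follows the plan of \cite{FMP20}, which builds on \cite{DDG12}: keep a window of recent values, count the other values according to their histories, and solve the resulting energy parity game \cite{AMSS13,CJLS17}. Similar counting underlies history-register automata \cite{GT16}.

Our lower bound descends from Lipton's construction \cite{Lip76}. Courtois and Schmitz \cite{CS14} adapted that construction to alternating vector addition systems. Demri, Figueira and Praveen \cite{DFP16} ran it on a chain of exponentially many counters to obtain \textsc{2ExpSpace}-hardness of satisfiability. We combine the two ideas. Zero tests are verified in a separate branch of the game, a device going back to \cite{LMSS92}, and this removes the need for recursive calls that return. The results of Sections~\ref{sec:future} and~\ref{sec:nestedF} rest on Mayr's technique for lossy counter machines \cite{Mayr03}, which has also been applied to timed synthesis \cite{LLPP26}.

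Games with local tests only are \twoexp-complete \cite{BP22}. Synthesis over data words has also been studied for register automata \cite{EFR21} and for first-order logic \cite{BBLS20}.

\subsection*{Organization}
Sections~\ref{sec:prelim} and~\ref{sec:game} contain the definitions and the statement of the classification. Section~\ref{sec:upper} gives the algorithm and Section~\ref{sec:lower} the matching lower bound. Sections~\ref{sec:future} and~\ref{sec:nestedF} treat future obligations and nested $\fu$. Section~\ref{sec:class} assembles the classification, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Logic of repeating values}
A \emph{valuation} gives truth values to Boolean variables $q$, and values from a fixed infinite domain to data variables $x,y$. A \emph{model} is an infinite sequence $\sigma=\sigma(1)\sigma(2)\cdots$ of valuations of the variables of the formula at hand. Formulas are built from $\top$, Boolean variables, local tests $x\approx\nx^jy$ with $j\in\Int$ in binary, and obligations, using $\neg,\wedge,\nx,\pv,\un,\snc$. These operators have their usual meaning, $\pv\psi$ being false at position $1$, and $\fu,\al$ are derived from $\un$. Local tests and past equality obligations are interpreted by
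\begin{align*}
\sigma,i\models x\approx\nx^jy &\iff i+j\ge1\text{ and }\sigma(i)(x)=\sigma(i+j)(y),\\
\sigma,i\models\npast{x}{y}{\psi} &\iff \sigma(i)(x)=\sigma(j)(y)\text{ and }\sigma,j\models\psi\text{ for some }j<i.
\end{align*}
The future obligation $x\approx\langle\psi?\rangle y$ asks for $j>i$ instead. The disequality obligations $x\not\approx\langle\psi?\rangle^{-1}y$ and $x\not\approx\langle\psi?\rangle y$ ask for $\sigma(i)(x)\ne\sigma(j)(y)$. The formula $\psi$ is said to be \emph{nested}. We write $\Diamond$ for $\langle\top?\rangle$, and $x\approx y$ for $x\approx\nx^0y$.

A \emph{fragment} is specified by three choices.
\begin{itemize}
\item Obligations may be past only ($\leftarrow$), future only ($\rightarrow$), or both.
\item Disequality obligations may be forbidden ($\approx$) or allowed.
\item Either all nested formulas are $\top$ (written $\top$), or nested formulas may use the temporal operators in a given set $O\subseteq\{\nx,\pv,\snc,\fu,\un\}$ (written $\langle O\rangle$).
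\end{itemize}
Temporal operators outside nested formulas are never restricted. As in \cite{FMP20}, we list the restrictions in brackets, as in $\LRV[\top,\approx,\leftarrow]$. The fragment $\langle\pv,\snc\rangle$ of \cite{FMP20} also requires nested local tests to look backwards; none of our statements depends on this.

\subsection*{Parity games on integer vectors}
An \emph{energy parity game} is played on a finite graph with an initial vertex. Each vertex has a colour and belongs to one of the players, who chooses the next edge there. Each edge has a weight in $\Int^d$. \Sys wins a play if the total weight of every prefix is nonnegative in all coordinates and the largest colour seen infinitely often is even.

\begin{fact}[{\cite[Corollary 5.7]{CJLS17}}]\label{fact:energy}
An energy parity game of dimension $d\ge1$ with $N$ vertices, $p$ colours and weights bounded in absolute value by $W\ge1$ can be solved in time $(NW)^{2^{O(d\log(d+p))}}$.
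\end{fact}

\subsection*{Counter machines}
A counter machine starts with all counters at zero. An instruction either increments a counter, or tests it and takes a \emph{zero branch} if it is zero and a \emph{decrementing branch} otherwise. Halting of deterministic $2$-counter machines is undecidable \cite{Min67}. An \emph{alternating} machine also has existential and universal binary choices, and accepting and rejecting final states. Put
\[B_i=2^{2^i},\qquad\text{so that }B_0=2\text{ and }B_{i+1}=B_i^2.\]

\begin{fact}\label{fact:alt}
Let $\pi$ be a polynomial with $\pi(k)\ge k$, and let $A$ be a language decidable in time $2^{2^{2^{\pi(|w|)}}}$. From $w$ one can compute in polynomial time a number $m=\pi(|w|)+O(1)$ and an alternating $3$-counter machine $M$ with the following properties. All computations of $M$ are finite, its counters never exceed $B_{2^m-1}$, and $M$ accepts iff $w\in A$.
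\end{fact}

Indeed, $A$ is accepted by an alternating Turing machine that always halts and uses space $O(S)$, where $S=2^{2^{\pi(|w|)}}$ \cite{CKS81}. The usual coding of the two halves of its tape as numbers needs three counters, bounded by $2^{O(S)}$ \cite{FMR68}.

\section{Game of repeating values}\label{sec:game}

Each variable of a formula $\phi$ is owned by \env (he) or by \sys (she). In round $t=1,2,\dots$, first \env and then \sys choose the values of their variables at position $t$, with full knowledge of all earlier choices. \Sys wins the resulting model $\sigma$ if $\sigma,1\models\phi$. We say that she \emph{wins $\phi$} if she has a winning strategy. Deciding this is the \emph{winning strategy existence problem}. The game is \emph{single-sided} if \env owns no data variable.

\begin{thm}[classification]\label{thm:main}
Fix a fragment and $k_e,k_s\in\Nat\cup\{\infty\}$, not both zero. Consider the winning strategy existence problem for formulas of the fragment in which \env owns at most $k_e$ data variables and \sys at most $k_s$, the number of Boolean variables being unrestricted.
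\begin{enumerate}
\item It is undecidable if $k_e,k_s\ge1$, or if future obligations are allowed, or if nested formulas may use $\fu$ or $\un$.
\item Otherwise it is \twoexp-complete if all nested formulas are $\top$ and $k_e+k_s<\infty$.
\item It is \threeexp-complete in all remaining cases.
\end{enumerate}
\end{thm}

We also consider a restriction weaker than single-sidedness. For $\ell\in\Nat$, a move of \env is an \emph{$\ell$-recall} if it uses a data value that occurs at some earlier position but at none of the last $\ell$ positions. In the \emph{$\ell$-forgetful} game, $\ell$-recalls are forbidden. Thus \env can issue new identifiers and repeat recent ones, and the formula can compare them freely with the values of \sys. A single-sided game is the same as its $0$-forgetful version.

The next lemma lets us exchange the players.

\begin{lem}[duality]\label{lem:dual}
Let $\phi'$ be obtained from $\neg\phi$ by exchanging the owners of all variables and making one of the following substitutions.
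\begin{enumerate}
\item If in $\phi$ \sys owns only Boolean variables, replace each such variable $q$ by $\nx q$.
\item If in $\phi$ \env owns only a Boolean variable $b$, whose value at position $1$ does not affect the truth of $\phi$, replace $b$ by $\pv b$.
\end{enumerate}
Then \sys wins $\phi$ iff she does not win $\phi'$.
\end{lem}
\begin{proof}
In the first case, the opening move in the game for $\phi'$ is never read. The Boolean move of round $t+1$ directly follows the opponent's move of round $t$, and is read as belonging to position $t$. In the second case, the Boolean move of round $t$ directly precedes the opponent's move of round $t+1$, and is read as belonging to position $t+1$. So, up to an irrelevant opening move, the two games are the same game with the names of the players exchanged. By induction on formulas, winning conditions are Borel sets of plays. The games are therefore determined \cite{Mar75}, and the claim follows.
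\end{proof}

\section{Forgetful $\LRV[\langle\nx,\pv,\snc\rangle,\leftarrow]$ games are in \threeexp}\label{sec:upper}

A \emph{target} of $\phi$ is a pair $(y,\psi)$ such that $\npast{x}{y}{\psi}$ is a subformula of $\phi$ for some $x$. A \emph{disequality target} is defined in the same way from subformulas $x\not\approx\langle\psi?\rangle^{-1}y$.

\begin{thm}\label{thm:upper}
Let $\phi\in\LRV[\langle\nx,\pv,\snc\rangle,\leftarrow]$ have $r$ targets, let $\ell$ be given in binary, and let $n$ be the size of the input $(\phi,\ell)$. One can decide whether \sys wins the $\ell$-forgetful game for $\phi$ in time $2^{2^{O(n2^r)}}$.
\end{thm}

The idea is to evaluate nested formulas with a fixed delay. All that matters about a value that has left a window of recent positions is the set of targets it has met. So $2^r$ counters suffice, apart from one stored value for each disequality target.

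Let $\Theta$ be the set of subformulas of $\phi$ that contain no $\un$. It includes all atoms and all obligations of $\phi$. Define the \emph{lookahead} of $\theta\in\Theta$ by
\[\la(\top)=\la(q)=0,\qquad \la(x\approx\nx^jy)=\max(j,0),\qquad \la(\nx\theta)=\la(\theta)+1,\]
and in all other cases as the largest lookahead of an immediate subformula. By induction, the truth of $\theta$ at position $i$ depends only on the first $i+\la(\theta)$ valuations. Let $h$ be the maximum of $1$, $\ell$, all lookaheads, and all $|j|$ for local tests $x\approx\nx^jy$ in $\phi$. Then $h\le2^{O(n)}$.

Consider a play after $t\ge0$ rounds. For a target or disequality target $(y,\psi)$, let
\[V_t(y,\psi)=\{\sigma(j)(y)\mid 1\le j\le t-h,\ \sigma,j\models\psi\}.\]
This set depends only on the first $t$ valuations. The \emph{history} $H_t(d)$ of a value $d$ is the set of targets $(y,\psi)$ with $d\in V_t(y,\psi)$. The \emph{window} consists of the last $\min(t,2h)$ positions. A value is \emph{active} if it occurs in the window or is the only element of $V_t(y,\psi)$ for some disequality target $(y,\psi)$.

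The \emph{summary} at time $t$ consists of the following, up to renaming of data values:
\begin{enumerate}
\item[(S1)] the valuations in the window;
\item[(S2)] for each disequality target, whether $V_t(y,\psi)$ has zero, one or more elements, and its element if there is exactly one;
\item[(S3)] the history of each active value;
\item[(S4)] if $t>h$, the set of formulas of $\Theta$ that hold at position $t-h$.
\end{enumerate}
There are at most $(2h+1)n$ active values, so a summary can be written with $2^{O(n)}$ bits. For each nonempty set $T$ of targets, let $\kappa_t(T)$ be the number of inactive values with history $T$. This number is finite.

The next valuation $\sigma(t+1)$ is described by an \emph{extension}. An extension gives the Boolean values, all equalities among the new data values and the active ones, and the history $H_t$ of each inactive value that is used. For nonempty $T$, let $\dec(T)$ be the number of distinct inactive values with history $T$ that it uses.

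\begin{lem}[one step]\label{lem:step}
From the summary at time $t$ and the extension one can compute, in time $2^{O(n)}$, the summary at time $t+1$ and a nonnegative vector $\inc$ with entries at most $2^{O(n)}$ such that $\kappa_{t+1}=\kappa_t-\dec+\inc$.
\end{lem}
\begin{proof}
By induction on $\theta\in\Theta$, we compute the truth value of $\theta$ at every position $i\ge1$ with
\[t+1-h\le i\le t+1-\la(\theta).\]
A Boolean variable or local test at such a position refers only to positions between $t+1-2h$ and $t+1$. The length of the window shows which of these exist, and (S1) and the extension give their contents. Boolean connectives and $\nx$ are immediate from the induction hypothesis. For $\pv$ and $\snc$ we apply the usual recurrences from left to right, starting from (S4), or from position $1$ if $t\le h$.

Let $\theta$ be an obligation on $x$ with target or disequality target $(y,\psi)$, and let $d=\sigma(i)(x)$. Witnesses $j$ with $t-h<j<i$ can be checked directly, since the truth of $\psi$ at these positions has been computed. For an equality obligation, a witness $j\le t-h$ exists iff $(y,\psi)\in H_t(d)$. This is known from (S3) or from the extension. For a disequality obligation, such a witness exists iff $V_t(y,\psi)\setminus\{d\}\ne\emptyset$. This is known from (S2).

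If $t+1-h\ge1$, we now know all truth values at position $t+1-h$. This gives the new (S4). The sets $V_{t+1}$ differ from the sets $V_t$ only by values at that position, which lies in the old window. So we can update (S2) and all histories. If $t+1-h<1$, these components do not change. In either case, a value that was inactive and is not used in $\sigma(t+1)$ stays inactive and keeps its history. For every other value we know its new history and whether it is now active. This gives the new summary. Let $\inc(T)$ count those of these other values that are now inactive and have history $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Regard $\phi$ as a formula of propositional LTL with past operators whose propositions are the elements of $\Theta$. It has a deterministic parity automaton $\mathcal A$ with $2^{2^{O(n)}}$ states and $2^{O(n)}$ colours, computable in time $2^{2^{O(n)}}$ \cite{LPZ85,Pit07}. Given the sequence of subsets of $\Theta$ true at positions $1,2,\dots$ of $\sigma$, the automaton accepts iff $\sigma,1\models\phi$.

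We build an energy parity game with one coordinate for each set of targets; the coordinate of $\emptyset$ is unused. A round starts at a vertex consisting of a summary and a state of $\mathcal A$, initially the empty summary and the initial state. It has three edges.
\begin{enumerate}
\item \Env chooses the part of an extension that concerns his variables. Each of his data variables receives a value from the last $\ell$ positions or an inactive value with empty history. The weight is $0$.
\item \Sys completes the extension. The weight is $-\dec$.
\item A forced edge of weight $\inc$ leads to the new summary. If that summary has a component (S4), the automaton reads it.
\end{enumerate}
Every vertex has the colour of its automaton state.

Suppose that the first $t$ rounds of a play of this game describe a play of the forgetful game. By Lemma~\ref{lem:step}, the total weight is $\kappa_t$. Every legal move in the forgetful game is described by an edge, and every actual extension has $\dec\le\kappa_t$. Conversely, every edge of \env is realized by a legal move, taking never-seen values for the inactive ones. Every completion with $\dec\le\kappa_t$ is realized as well: for nonempty histories there are enough distinct inactive values, and for the empty history we take never-seen values. In particular, all vertices reached with nonnegative totals contain summaries of actual plays, so edges out of other vertices can be defined arbitrarily.

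A strategy of \sys in the forgetful game thus gives one in the energy game: she realizes the moves of \env and describes her answers. A winning strategy in the energy game gives one in the forgetful game: she describes his moves and realizes her answers. Corresponding infinite plays have nonnegative totals, and the parity condition holds iff $\phi$ does. Hence the two games have the same winner.

The energy game has $2^{2^{O(n)}}$ vertices, weights bounded by $2^{O(n)}$, $p=2^{O(n)}$ colours and dimension $d=2^r\le2^n$. So $d\log(d+p)=O(n2^r)$, and Fact~\ref{fact:energy} gives the stated time.
\end{proof}

\section{Single-sided $\LRV[\top,\approx,\leftarrow]$ is \threeexp-hard}\label{sec:lower}

\begin{thm}\label{thm:lower}
The winning strategy existence problem for single-sided $\LRV[\top,\approx,\leftarrow]$ games is \threeexp-hard. This holds even if \env owns just one Boolean variable and the formula is $\alpha\wedge\al\beta$, where the only temporal operator in $\alpha$ and $\beta$ is $\nx$, applied to Boolean variables. Moreover:
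\begin{enumerate}
\item[(a)] there are no constants $c$ and $0<\varepsilon<1$ for which the problem can be solved in time $2^{2^{n^c2^{(1-\varepsilon)r}}}$ on formulas of size $n$ with $r$ targets;
\item[(b)] \threeexp-hardness holds with one data variable if nested formulas may be conjunctions of Boolean variables.
\end{enumerate}
\end{thm}

We first simulate the machine of Fact~\ref{fact:alt} by a short program with exponentially many counters and no zero tests. We then express that program by a formula.

\subsection{Programs with indexed counters}

Fix $M$ and $m$ as in Fact~\ref{fact:alt}, and let $L=2^m-1$. A \emph{program} has finitely many states, an index $i\in\{0,\dots,L\}$, and counters $a[0],\dots,a[L]$ over $\Nat$ for each of the twelve names
\[a\in\{f,f',g,u,v,\bar v,c_1,c_2,c_3,\bar c_1,\bar c_2,\bar c_3\}.\]
The index and all counters start at $0$. Each state belongs to a player. A transition of \sys does nothing, or increments or decrements $i$ or some $a[i]$, or checks one of $i=0$, $i>0$, $i=L$, $i<L$. It is enabled if the check succeeds and all values stay in range. A state of \env has exactly two outgoing transitions, which do nothing. The initial state belongs to \sys and has a single transition, which does nothing. \Sys wins if the play is infinite.

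We use the following notation. The state $\mathbf{win}$ has a loop that does nothing, and $\mathbf{lose}$ has no transition. In $\Loop\{P\}$, \sys decides before each iteration whether to execute $P$ once more. In $\Chal\{P\}$, \env decides whether to execute $P$, which ends in a jump, or to skip it. A counter $a[i\pm1]$ is accessed by moving the index there and back.

\paragraph{Initialization.}
Let $\Gen(j)$ increment each of $f[j],g[j],\bar v[j],\bar c_1[j],\bar c_2[j],\bar c_3[j]$ once. The program begins as follows.
\[
\begin{array}{l}
\Gen(0);\ \Gen(0);\\
\mathbf{while}\ i<L\ \{\\
\qquad\Loop\{\ g[i]\dn;\ \ \Loop\{f[i]\dn;\ f'[i]\up;\ \Gen(i+1)\};\ \ \Loop\{f'[i]\dn;\ f[i]\up\}\ \};\\
\qquad i\up\ \}
\end{array}
\]
Let $N_j$ be the number of executions of $\Gen(j)$, so $N_0=2$. In phase $i$ the outer loop runs at most $N_i$ times. The inner loops preserve $f[i]+f'[i]=N_i$, so each of them runs at most $N_i$ times per outer iteration. Hence the initialization cannot run forever, and $N_{i+1}\le N_i^2$. Equality holds if \sys runs every loop as long as possible.

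On exit we have $i=L$ and, for all $j$ and $k$,
\begin{equation}\label{eq:init}
u[j]=v[j]=c_k[j]=0,\qquad \bar v[j]=\bar c_k[j]=N_j\le B_j.
\end{equation}
\Sys can achieve $N_j=B_j$ for all $j$.

\paragraph{Checking a lower bound.}
For each $a\in\{u,v,\bar v,\bar c_1,\bar c_2,\bar c_3\}$ the program contains the following block. It is used to check $a[i]\ge B_i$, and it never returns.
\[
\begin{array}{ll}
\Chk_a: &\mathbf{if}\ i=0\ \{a[0]\dn;\ a[0]\dn;\ \Goto\mathbf{win}\};\\
&\Loop\{\\
&\qquad\Loop\{a[i]\dn;\ \bar v[i-1]\dn;\ v[i-1]\up\};\quad \Chal\{i\dn;\ \Goto\Chk_v\};\\
&\qquad\Loop\{v[i-1]\dn;\ \bar v[i-1]\up\};\quad \Chal\{i\dn;\ \Goto\Chk_{\bar v}\};\\
&\qquad u[i-1]\up\ \};\\
&i\dn;\ \Goto\Chk_u
\end{array}
\]

\begin{lem}\label{lem:check}
Consider a configuration at $\Chk_a$ with index $i$, in which $u[j]=v[j]=0$ and $\bar v[j]\le B_j$ for all $j<i$.
\begin{enumerate}
\item If \sys wins from it, then $a[i]\ge B_i$.
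\item If $a[i]\ge B_i$ and $\bar v[j]=B_j$ for all $j<i$, then \sys wins from it.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $i$, the case $i=0$ being clear. Let $i>0$. Until it jumps, the block does not touch counters with index below $i-1$. So the induction hypothesis applies after each of its three jumps. The sum $v[i-1]+\bar v[i-1]$ has the same value, at most $B_{i-1}$, at all challenges.

(1) Let \sys follow a winning strategy, and let \env skip all challenges of the block. She would also win if he took one. So $v[i-1]\ge B_{i-1}$ at the first challenge of each iteration of the outer loop. Likewise $\bar v[i-1]\ge B_{i-1}$ at the second, which forces $v[i-1]=0$ there. Every iteration therefore starts with $v[i-1]=0$ and subtracts at least $B_{i-1}$ from $a[i]$. In particular the outer loop terminates, as do the inner ones. At the final jump, $u[i-1]$ is the number of iterations, and it is at least $B_{i-1}$ by induction. Thus initially $a[i]\ge B_{i-1}^2=B_i$.

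(2) \Sys runs the outer loop $B_{i-1}$ times, and each inner loop $B_{i-1}$ times in each iteration. At every jump the counter to be checked equals $B_{i-1}$, so she wins by induction.
\end{proof}

\paragraph{Simulation.}
After the initialization, the program follows the instructions of $M$ with $i=L$. An increment of counter $k$ becomes $\bar c_k[L]\dn;\ c_k[L]\up$. At a test of counter $k$, \sys chooses the branch. The decrementing branch executes $c_k[L]\dn;\ \bar c_k[L]\up$, and the zero branch executes $\Chal\{\Goto\Chk_{\bar c_k}\}$. Existential choices belong to \sys and universal choices to \env. Accepting states lead to $\mathbf{win}$ and rejecting states to $\mathbf{lose}$. The program has $O(|M|)$ states and transitions.

\begin{lem}\label{lem:prog}
\Sys wins the program iff $M$ accepts.
\end{lem}
\begin{proof}
Between simulated instructions, $c_k[L]+\bar c_k[L]=N_L$. The counters with smaller index keep the values \eqref{eq:init} until a challenge is taken.

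Suppose $M$ accepts. \Sys achieves $N_j=B_j$ for all $j$, and then simulates $M$ faithfully, making accepting choices. Increments are always possible because the counters of $M$ never exceed $B_L$. At a zero branch $\bar c_k[L]=B_L$, so she wins any challenge by Lemma~\ref{lem:check}(2).

Conversely, fix a winning strategy of \sys, and consider the plays in which \env takes no challenge. By Lemma~\ref{lem:check}(1), she takes a zero branch only when $\bar c_k[L]\ge B_L$, which implies $c_k[L]=0$. So these plays follow computations of $M$. These computations are finite, and they end in an accepting state whatever the universal choices are. Hence $M$ accepts.
\end{proof}

\subsection{From programs to formulas}\label{sec:encode}

Each counter has an \emph{address} of $s=m+4$ bits, four for its name and $m$ for its index. Every round of the game will execute one transition. \Env owns a Boolean variable $b$. \Sys owns a Boolean variable $p_\delta$ for each transition $\delta$, index bits $\iota_1,\dots,\iota_m$, address bits $\xi_1,\dots,\xi_s$, and Boolean variables $\inc$ and $\dec$. We require the following.
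\begin{itemize}
\item At each position exactly one $p_\delta$ holds, and these transitions form a path from the initial state.
\item At a state of \env, the transition is the one selected by the current value of $b$.
\item The index is $0$ at position $1$, every check or update of the index is enabled, and the next position carries the resulting index.
\item The variable $\inc$ (respectively $\dec$) holds iff the transition increments (decrements) a counter. In that case $\xi$ is the address of the counter.
\end{itemize}
Binary increment and decrement are expressed by formulas of size $O(m^2)$. So these requirements form a formula $\alpha\wedge\al\beta$ of polynomial size, of the stated shape.

To represent the counters, \sys uses data variables $z,x_0,x_1,\dots,x_s$. A value is \emph{live} if it has occurred under $x_0$ but not under $z$. Its \emph{address} is the vector whose $j$-th bit, for $1\le j\le s$, says whether it has occurred under $x_j$. The formula
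\[\mathit{live}(y)\ =\ \past{y}{x_0}\ \wedge\ \neg(\past{y}{z})\ \wedge\ \bigwedge_{j=1}^s\bigl(\xi_j\leftrightarrow\past{y}{x_j}\bigr)\]
says that the current value of $y$ was live, with address $\xi$, before the current position. We add the following conjuncts to $\beta$:
\begin{align*}
\inc&\to\neg(\past{x_0}{x_0})\wedge\neg(\past{x_0}{z})\wedge\past{z}{z},\\
\inc&\to\textstyle\bigwedge_{j=1}^s\bigl((\xi_j\to x_j\approx x_0)\wedge(\neg\xi_j\to x_j\approx z)\bigr),\\
\neg\inc&\to\textstyle\bigwedge_{j=0}^s x_j\approx z,\\
\dec&\to\mathit{live}(z),\\
\neg\inc\wedge\neg\dec&\to(\past{z}{x_0}\to\past{z}{z}).
\end{align*}

While these hold, every value played by \sys has occurred under $x_0$ or $z$, and each counter equals the number of live values with its address. We check this by induction on the position.
\begin{itemize}
\item At an increment, the value of $x_0$ has not been played by \sys before, and it becomes live with address $\xi$. The only other value at this position has already occurred under $z$.
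\item At a decrement, the position carries a single value. It was live with address $\xi$ and ceases to be live.
\item Otherwise the position carries a single value, which is live neither before nor after.
\end{itemize}
In particular a zero counter cannot be decremented. Conversely, \sys can satisfy the conjuncts for every enabled transition. The first transition does nothing, and so supplies a value that has occurred under $z$. She uses this value throughout, except for a new value at each increment and a suitable live value at each decrement. Therefore \sys wins the formula iff she wins the program.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Hardness follows from Fact~\ref{fact:alt}, Lemma~\ref{lem:prog} and the encoding above. The formula has $r=s+2=m+6$ targets.

For (a), take $\pi(|w|)=|w|$. Then $r=|w|+O(1)$ and $n$ is polynomial in $|w|$. An algorithm as in (a) would decide every language of time complexity $2^{2^{2^{|w|}}}$ in time $O\bigl(2^{2^{2^{(1-\varepsilon/2)|w|}}}\bigr)$. This contradicts the time hierarchy theorem.

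For (b), use one data variable $x$, and replace the five conjuncts by
\begin{align*}
\inc&\to\neg(\past{x}{x}),\\
\dec&\to\npast{x}{x}{\inc}\ \wedge\ \neg(\npast{x}{x}{\dec})\ \wedge\ \bigwedge_{j=1}^s\bigl(\xi_j\leftrightarrow\npast{x}{x}{\inc\wedge\xi_j}\bigr).
\end{align*}
A value now occurs at no more than one increment. Call it live from that position until it occurs at a decrement, and give it the address written at the increment. An increment creates one live value of the current address, and a decrement removes one. Other positions change nothing. So again \sys wins the formula iff she wins the program.
\end{proof}

In the upper bound of \cite{FMP20}, \sys has no Boolean variables. Each of her Boolean variables $q$ can be replaced by a test $x_q\approx y_q$ on two new data variables, which adds no target. So hardness and (a) hold for exactly the class treated there.

\subsection{One recall gives undecidability}

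The same encoding shows that the restriction on \env in Theorem~\ref{thm:upper} cannot be relaxed by even one move.

\begin{prop}\label{prop:recall}
For every $\ell$, the winning strategy existence problem for $\LRV[\top,\approx,\leftarrow]$ is undecidable if \env may make at most one $\ell$-recall in each play.
\end{prop}
\begin{proof}
View a deterministic $2$-counter machine as a program without an index and with addresses of one bit. \Sys owns all states, and the halting state has no transition. A zero branch consists of two consecutive transitions that do nothing. Encode the program as in Section~\ref{sec:encode}, with the variables $z,x_0,x_1$. Give \env a data variable $e$. At the second transition of each zero branch, require that $\xi$ is the address of the tested counter and that $\neg\mathit{live}(e)$ holds. No target involves $e$, so the representation of counters is unaffected.

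If the machine does not halt, \sys wins by simulating it faithfully, because a zero counter has no live value. Suppose that it halts. \Env plays never-seen values until \sys enters a zero branch on a positive counter. In the next round he plays a live value of that counter and wins. If she never enters such a branch, she violates the formula at the latest after reaching the halting state.
\end{proof}

\section{Single-sided $\LRV[\top,\approx,\rightarrow]$ is undecidable with one variable}\label{sec:future}

\begin{thm}\label{thm:future}
The winning strategy existence problem is undecidable for formulas built with $\neg,\wedge,\nx,\un$ from the two atoms $b$ and $x\approx\Diamond x$, where $b$ is a Boolean variable of \env and $x$ is a data variable of \sys.
\end{thm}

Say that a position is \emph{marked} once its value has been repeated. Then $x\approx\Diamond x$ holds at exactly the positions that are eventually marked. An unmarked position is the last occurrence of its value. So in each round \sys can either mark one earlier unmarked position of her choice, by repeating its value, or mark nothing, by playing a new value. Marks are never erased, and the formula cannot see when they were made.

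We use unmarked positions as the units of counters. \Env forces \sys to make marks by threatening to wait forever. She may make more marks than required, so the simulation is lossy.

\subsection{Lossy runs}

A \emph{counter system} has finitely many states, an initial state, and a finite set $\Delta$ of transitions, some of which are \emph{restarts}. Each transition does nothing or carries one of $\inc_c,\dec_c,\zero_c$, with $c\in\{1,2,3\}$. Its \emph{effect} is the $c$-th unit vector for $\inc_c$, the opposite vector for $\dec_c$, and $0$ otherwise.

A \emph{lossy run} is an infinite path $\delta_1\delta_2\cdots$ from the initial state, together with vectors $\nu_0=0,\nu_1,\nu_2,\ldots\in\Nat^3$, such that
\[\nu_j\le\nu_{j-1}+\mathrm{effect}(\delta_j),\qquad\text{and}\qquad\nu_j(c)=0\ \text{ if $\delta_j$ carries }\zero_c.\]
The run is \emph{exact} if all these inequalities are equalities. It is \emph{recurrent} if it contains infinitely many restarts. The next lemma is a form of Mayr's argument \cite{Mayr03}; we include its proof.

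\begin{lem}\label{lem:lossy}
From a deterministic $2$-counter machine $M$ one can compute a counter system with the following properties. If $M$ halts, the system has an exact recurrent run. If the system has a lossy recurrent run, then $M$ halts.
\end{lem}
\begin{proof}
The system first increments counter $3$ any number of times. It then repeats the following cycle.
\begin{enumerate}
\item Execute $\zero_1$ and $\zero_2$.
\item Simulate $M$ from its initial state, preceding each increment by $\dec_3$ and following each decrement by $\inc_3$.
\item When $M$ halts, move any number of units from counters $1$ and $2$ to counter $3$, and take a restart.
\end{enumerate}
If $M$ halts, a large enough initial value of counter $3$ gives an exact recurrent run. Conversely, the effects along a cycle leave the sum of the three counters unchanged. In a lossy recurrent run, the sum at restarts is therefore nonincreasing, and hence eventually constant. So some cycle has no loss, and it contains an exact halting computation of $M$.
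\end{proof}

By a product construction, we may assume that the states record the parity of the number of transitions $\inc_c$, and of transitions $\dec_c$, taken so far. Write $I_c(\delta)$ and $D_c(\delta)$ for these parities in the target state of $\delta$.

\subsection{The reduction}

Let $N=|\Delta|+1$. \Env cuts the play into \emph{blocks}: a block starts at position $1$ and at each later position where $b$ holds. A block is \emph{short} if it has fewer than $N$ positions. The first $N$ positions of any other block are its \emph{cells}, named by the elements of $\Delta\cup\{\$\}$. A block \emph{holds} $\delta$ if its cell $\delta$ is marked, and it is \emph{spent} if its cell $\$$ is marked. A \emph{$c$-block} is a block that holds a transition carrying $\inc_c$.

A marking of the cells of the first $j$ blocks is \emph{$j$-good} if, within these blocks and for each counter $c$:
\begin{enumerate}
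\item[(G1)] each block holds exactly one transition, and these form a path $\delta_1\cdots\delta_j$ from the initial state;
\item[(G2)] the spent $c$-blocks precede the unspent $c$-blocks;
\item[(G3)] the number of spent $c$-blocks has parity $D_c(\delta_j)$;
\item[(G4)] if $\delta_j$ carries $\zero_c$, then all $c$-blocks are spent.
\end{enumerate}
We declare a play won by \sys if one of the following holds for the final marking:
\begin{enumerate}
\item[(W1)] some block is short;
\item[(W2)] there are exactly $j$ blocks for some finite $j$, and the marking is $j$-good;
\item[(W3)] there are infinitely many blocks, and infinitely many of them hold a restart.
\end{enumerate}

This condition is first-order definable from the order on positions and the predicates $b$ and ``marked''. Only (G3) needs comment. Given (G1) and (G2), it says that either the last spent $c$-block holds a transition $\delta$ with $I_c(\delta)=D_c(\delta_j)$, or no $c$-block is spent and $D_c(\delta_j)=0$. Every first-order sentence over $\omega$-words translates effectively into LTL with $\nx$ and $\un$ \cite{Kamp68,GPSS80}. Substituting $x\approx\Diamond x$ for ``marked'' gives a formula $\phi$ of the required form.

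\begin{proof}[Proof of Theorem~\ref{thm:future}]
We show that \sys wins $\phi$ iff $M$ halts.

Suppose that $M$ halts, and fix an exact recurrent run $\delta_1\delta_2\cdots$. \Sys keeps a queue of cells to be marked. When block $j$ starts, she appends its cell $\delta_j$. If $\delta_j$ carries $\dec_c$, she also appends the cell $\$$ of the first block $j'<j$ such that $\delta_{j'}$ carries $\inc_c$ and this cell has never been appended. Such a block exists because the run is exact. In each round, if the first cell of the queue lies in the past, she marks it and removes it from the queue. Otherwise she plays a new value.

If a short block occurs, she has won by (W1). If not, the positions eventually marked are exactly the appended cells. With infinitely many blocks, (W3) holds. With exactly $j$ blocks, (G1) and (G2) hold by construction. The number of spent $c$-blocks equals the number of transitions $\dec_c$ in $\delta_1\cdots\delta_j$. This gives (G3), and also (G4) by exactness. So (W2) holds.

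Conversely, let \sys follow a winning strategy. In block $j$, let \env play $\neg b$ until the block has at least $N$ positions and the \emph{current} marking is $j$-good. He then starts block $j+1$. No block is short. Suppose that he waits forever in block $j$. There are finitely many cells, so their marking reaches its final value after finitely many rounds. That value is $j$-good by (W2), so he would have stopped waiting, a contradiction.

Hence there are infinitely many blocks. Let $\mu_j$ be the $j$-good set of marked cells at the end of block $j$. Then $\mu_1\subseteq\mu_2\subseteq\cdots$, and the union of these sets is the final marking of the cells. By (G1), the transition held by a block never changes after the end of that block. We obtain an infinite path $\delta_1\delta_2\cdots$, which has infinitely many restarts by (W3).

Let $s_j(c)$ and $\nu_j(c)$ be the numbers of spent and of unspent $c$-blocks in $\mu_j$, with $s_0=\nu_0=0$. Since marks persist, $s_j(c)\ge s_{j-1}(c)$. If $\delta_j$ carries $\dec_c$, then these two numbers have different parities by (G3), so $s_j(c)\ge s_{j-1}(c)+1$. Also $s_j(c)+\nu_j(c)$ is the number of transitions $\inc_c$ in $\delta_1\cdots\delta_j$. It follows that $\nu_j\le\nu_{j-1}+\mathrm{effect}(\delta_j)$. By (G4), $\nu_j(c)=0$ when $\delta_j$ carries $\zero_c$. This is a lossy recurrent run, so $M$ halts by Lemma~\ref{lem:lossy}.
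\end{proof}

\section{Single-sided $\LRV[\langle\fu\rangle,\approx,\leftarrow]$ is undecidable with one variable}\label{sec:nestedF}

The following proof adapts \cite[Section 8]{FMP20}, where each of four counters has its own data variable. Nested formulas can tell the counters apart, so one variable is enough.

\begin{thm}\label{thm:nestedF}
The winning strategy existence problem for single-sided $\LRV[\langle\fu\rangle,\approx,\leftarrow]$ games is undecidable for formulas with one data variable.
\end{thm}
\begin{proof}
Take the counter system of Lemma~\ref{lem:lossy}. \Sys owns $x$ and a Boolean variable $p_\delta$ for each transition, and \env owns a Boolean variable $b$. Write $\inc_c,\dec_c,\zero_c$ for the disjunctions of the corresponding variables $p_\delta$. Let $\tau$ be the first position after position $1$ where $b$ holds, or $\infty$ if there is none. The formula states the following.
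\begin{enumerate}
\item[(N1)] Each position before $\tau$ carries exactly one transition, and these form a path from the initial state. From $\tau$ on, no position carries a transition.
\item[(N2)] Every position with $\inc_c$ satisfies $\neg(\past{x}{x})$.
\item[(N3)] Every position with $\dec_c$ satisfies $\npast{x}{x}{\inc_c}\wedge\neg(\npast{x}{x}{\dec_c})$.
\item[(N4)] If $\tau<\infty$ and position $\tau-1$ has $\dec_c$, then it satisfies $\npast{x}{x}{\inc_c\wedge\neg\fu\,\zero_c}$.
\item[(N5)] If $\tau=\infty$, there are infinitely many restarts.
\end{enumerate}

If $M$ halts, \sys follows an exact recurrent run until $\tau$. At each $\dec_c$ she repeats the value of an earlier $\inc_c$ that has not been matched yet. Elsewhere she plays new values. By exactness, no $\inc_c$ is unmatched at a $\zero_c$. So no $\zero_c$ lies between matched positions. As there are no transitions from $\tau$ on, (N4) holds. The other conditions are clear.

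Conversely, let \sys follow a winning strategy while \env always plays $\neg b$. By (N2) and (N3), equality of values matches each $\dec_c$ with a unique earlier $\inc_c$, and this matching is injective. No $\zero_c$ lies between two matched positions. Otherwise \env could play $b$ just after the decrement and falsify (N4). Let $\nu_j(c)$ count the positions up to $j$ that carry $\inc_c$, are followed by no $\zero_c$ up to $j$, and are matched with no decrement up to $j$. These vectors form a lossy run, which is recurrent by (N5). So $M$ halts.
\end{proof}

\section{Proof of the classification}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the formulas constructed for Theorems~\ref{thm:lower}, \ref{thm:future} and~\ref{thm:nestedF}, \env owns only $b$. Its first value is irrelevant, and it does not occur in nested formulas. By Lemma~\ref{lem:dual}(2), these lower bounds hold in the same fragments when \env owns all the data variables instead. Here we use that decidability and \threeexp are closed under complement.

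(1) If future obligations are allowed, apply Theorem~\ref{thm:future}. Otherwise the fragment contains $\LRV[\top,\approx,\leftarrow]$, whose games are undecidable with one data variable for each player \cite[Section 4]{FMP20}. This covers $k_e,k_s\ge1$. If nested formulas may use $\fu$ or $\un$, apply Theorem~\ref{thm:nestedF}.

(2) and (3). Now the fragment is contained in $\LRV[\langle\nx,\pv,\snc\rangle,\leftarrow]$, and one player has no data variable. The substitution of Lemma~\ref{lem:dual}(1) stays within this larger fragment and does not increase the number of targets. So for the upper bounds we may assume that the game is single-sided, and apply Theorem~\ref{thm:upper} with $\ell=0$. Since $r\le n$, this gives \threeexp. If all nested formulas are $\top$, then $r\le k_e+k_s$, which gives \twoexp when this sum is finite.

Hardness in (2) is inherited from LTL realizability \cite{Ros92}. In (3), either the number of data variables is unbounded and Theorem~\ref{thm:lower} applies, or nesting is allowed and Theorem~\ref{thm:lower}(b) applies.
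\end{proof}

\section{Conclusion}\label{sec:concl}

The \threeexp bound of \cite{FMP20} is optimal, and it holds for every decidable fragment in the classification. The third exponential comes from the number of targets. For formulas with $O(\log n)$ targets, Theorem~\ref{thm:upper} gives doubly exponential time, as for propositional LTL. With future obligations, no positive number of data variables gives decidability.

Two quantitative questions remain. We have shown that the term $2^r$ in the exponent $O(n2^r)$ is optimal up to a factor $2^{o(r)}$, but not that it must be multiplied by $n$. We have also not determined how much memory winning strategies need, a question raised in \cite{FMP20}.

\end{document}
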